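# A necessary and sufficient condition for extinction of Fleming–Viot processes with immigration, and for Ξ-coalescents to come down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, with no regularity assumption, the generalized Fleming–Viot processes with immigration whose initial types die out, and the Ξ-coalescents that come down from infinity. The criterion is a capacity on the positive integers, built from an explicit kernel and evaluated up to a factor 5 by a series–parallel recursion. It also gives the mean extinction time up to universal constants. We show that the series test conjectured by Herriger and Möhle is false in general, and we prove it under a polynomial condition that cannot be relaxed to any subpolynomial one. Finally, we show that no integral test of the classical form can be both necessary and sufficient.

## 1. Setting and previous results

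Let $\mathcal S$ be the set of sequences $s=(s_0,s_1,\dots)$ with $s_0\ge0$, $s_1\ge s_2\ge\dots\ge0$ and $|s|:=\sum_{i\ge0}s_i\le1$. Let $\mathcal S_f$ consist of those $s$ with $|s|=1$ and finitely many nonzero terms. Fix a nonzero triplet $(c_0,c_1,\nu)$, where $c_0,c_1\ge0$ and $\nu$ is a measure on $\mathcal S\setminus\{0\}$ with
$$\int\Big(s_0+\sum_{i\ge1}s_i^2\Big)\nu(ds)<\infty. \tag{1}$$

Throw balls independently. Each falls in box $i\ge0$ with probability $s_i$, and becomes *dust* with probability $1-|s|$. Let $K_n(s)$ be the number of dust balls among the first $n$, plus the number of boxes $i\ge1$ occupied by these $n$ balls. Put
$$m_s(n)=\mathbb E K_n(s)=n(1-|s|)+\sum_{i\ge1}\big(1-(1-s_i)^n\big),\qquad D_s(n)=n-m_s(n),$$
$$\Phi(n)=c_0n+c_1\binom n2+\int D_s(n)\,\nu(ds).$$
In particular, $\Phi(1)=c_0+\int s_0\,\nu(ds)$ is the immigration rate, and $0<\Phi(2)<\infty$.

Let $\Pi$ be the standard distinguished coalescent with this triplet [F]. Let $N^n_t$ be the number of blocks not containing $0$ in the restriction of $\Pi(t)$ to $\{0,\dots,n\}$. By the Poisson construction, $N^n$ is a Markov chain started at $n$. From $b$ it jumps to $b-1$ at rate $c_0b+c_1\binom b2$, and in addition to each $k<b$ at rate $\int\mathbb P(K_b(s)=k)\,\nu(ds)$.

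We have $N_t^n\uparrow N_t$ as $n\to\infty$. The coalescent *comes down from infinity* if a.s. $N_t<\infty$ for all $t>0$. It *stays infinite* if a.s. $N_t=\infty$ for all $t$. When $\Phi(1)=0$, $N$ is the block-counting process of a Ξ-coalescent, and every nontrivial Ξ-coalescent arises in this way. Set
$$\sigma^n_M=\inf\{t:N^n_t\le M\},\qquad \sigma_M=\sigma_M^\infty=\sup_n\sigma^n_M=\inf\{t:N_t\le M\}.$$

The generalized Fleming–Viot process with immigration is built in [F] from a forward partition process $\hat\Pi$. As in [F], the initial types are *extinct* from the time $T_{\rm ext}$ at which $\hat\Pi$ reaches the one-block partition, so that everyone descends from immigrants. This state is absorbing, and $\hat\Pi(t)$ has the law of $\Pi(t)$ for each $t$ [F, §2.3]. Hence
$$\mathbb P(T_{\rm ext}<t)\le\mathbb P(N_t=0)\le\mathbb P(T_{\rm ext}\le t).$$
The same inequalities hold for $\sigma_0$, so $T_{\rm ext}$ and $\sigma_0$ have the same law.

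### Previous results

Assume $\nu(\mathcal S_f)=0$ in this list. Call $\nu$ *non-critical* if $\nu\{|s|>1-\eta\}<\infty$ for some $\eta>0$.

* Without immigration, Schweinsberg [S, Propositions 32 and 33] proved that $\sum_{n\ge2}1/\Phi(n)<\infty$ is sufficient for coming down from infinity, and necessary if $\nu$ is non-critical. His Example 34 shows that it is not necessary in general.
* Limic [Li] found the speed of coming down under the stronger regularity condition (R): $\int|s|^2\nu(ds)<\infty$.
* Foucart [F, §4] proved that extinction occurs if $\Phi(1)>0$ and $\int^\infty dq/\zeta(q)<\infty$, where
$$\zeta(q)=\frac{c_1q^2}2+\int\sum_{i\ge1}(e^{-qs_i}-1+qs_i)\,\nu(ds).$$
He proved the converse under (R).
* Herriger and Möhle [HM] improved Schweinsberg's sufficient condition to $\sum_{n\ge2}1/\delta(n)<\infty$, where
$$\delta(n)=c_0n+c_1\binom n2+n\int\log\frac{n}{m_s(n)\vee1}\,\nu(ds).$$
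They work without immigration, where $c_0=0$ and $m_s(n)\ge1$. Their condition is necessary in the non-critical case, and they conjectured the analogous statement for all exchangeable coalescents. We refer to the necessity of $\sum1/\delta(n)<\infty$, when $\nu(\mathcal S_f)=0$, as the *Herriger–Möhle conjecture*.

To my knowledge, no necessary and sufficient condition in terms of the triplet was known for general $\nu$, even without immigration. None of the results in this list is used in our proofs.

## 2. New results

Define a symmetric kernel on $\mathbb N=\{1,2,\dots\}$ by
$$R(j,j)=2^{-j}\Phi(2^{j+1}),\qquad R(i,j)=R(j,i)=\nu\{s:\ m_s(2^j)\le2^i\}\quad(i<j).$$
For a finitely supported measure $p$ on $\mathbb N$, and for $A\subset\mathbb N$, put
$$\mathcal E(p)=\sum_{i,j}R(i,j)p_ip_j,\qquad \operatorname{Cap}(A)=\sup_p\frac1{\mathcal E(p)},$$
where the supremum is over finitely supported probability measures on $A$. Intervals below are intervals of integers.

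**Theorem 1 (the criterion).** For every nonzero triplet, the following hold.

(a) For $1\le I\le J\le\infty$ with $I$ finite,
$$\tfrac1{24}\operatorname{Cap}[I,J]\ \le\ \mathbb E\,\sigma^{2^J}_{2^{I-1}}\ \le\ 100\operatorname{Cap}[I,J].$$

(b) $\Pi$ stays infinite if and only if $\operatorname{Cap}(\mathbb N)=\infty$.

(c) $\Pi$ comes down from infinity if and only if $\operatorname{Cap}[I,\infty)\to0$ as $I\to\infty$. If $\nu(\mathcal S_f)=0$, this is equivalent to $\operatorname{Cap}(\mathbb N)<\infty$.

(d) The initial types become extinct a.s. if
$$\Phi(1)>0\quad\text{and}\quad\operatorname{Cap}(\mathbb N)<\infty.$$
Otherwise extinction has probability zero. Moreover,
$$\max\Big\{\frac{\operatorname{Cap}(\mathbb N)}{24},\frac1{\Phi(1)}\Big\}\le\mathbb ET_{\rm ext}\le100\operatorname{Cap}(\mathbb N)+\frac1{\Phi(1)}.$$

For a Ξ-coalescent, (a) with $I=1$ gives the mean time to the most recent common ancestor of $2^J$ individuals, with constants independent of $J$ and Ξ.

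The capacity can be estimated without solving a variational problem. Start from the partition of $[1,J]$ into singletons, and give $\{j\}$ the label $R(j,j)$. At each step, merge two adjacent cells whose union $[a,b]$ maximizes $\rho=R(a,b)$, breaking ties arbitrarily. If the two cells have labels $\omega'$ and $\omega''$, give their union the label
$$\rho+\frac{(\omega'-\rho)(\omega''-\rho)}{\omega'+\omega''-2\rho}\qquad(0/0:=0). \tag{2}$$
Let $\omega_J$ be the label of $[1,J]$, reached after $J-1$ steps.

**Theorem 2 (explicit form).** We have $\omega_J\le1/\operatorname{Cap}[1,J]\le5\omega_J$. In particular, extinction occurs a.s. if and only if $\Phi(1)>0$ and $\inf_J\omega_J>0$.

**Theorem 3 (the Herriger–Möhle test).**

(a) Suppose that $\nu(\mathcal S_f)=0$ and that
$$\limsup_{n\to\infty}\nu\{s:m_s(n)\le n^\varepsilon\}<\infty\quad\text{for some }\varepsilon>0. \tag{P}$$
Then $\Pi$ comes down from infinity if and only if $\sum1/\delta(n)<\infty$.

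(b) The Herriger–Möhle conjecture is false. Moreover, for every positive sequence $\varepsilon_n\to0$, there is a Ξ-coalescent with $\nu(\mathcal S_f)=0$ that comes down from infinity, has $\sum1/\delta(n)=\infty$, and satisfies $\nu\{m_s(n)\le n^{\varepsilon_n}\}=0$ for all large $n$.

Since $m_s(n)\ge n(1-|s|)$, we have (R) ⇒ non-critical ⇒ (P). Section 6 shows that (P) is strictly weaker than non-criticality.

All the tests in Section 1 integrate the reciprocal of a linear functional of the triplet. Our last theorem shows that no choice of functional gives a criterion. Take $c_0=c_1=0$, and let $\mathcal M$ be the set of nonzero measures satisfying (1) and carried by $\{s_0=0,\ |s|<1\}$.

**Theorem 4 (no integral test).** Let $(X,dq)$ be a σ-finite measure space and let $\gamma>0$. Let $\varphi\ge0$ be measurable on $X\times\mathcal S$, with $L_q(\nu):=\int\varphi(q,s)\nu(ds)<\infty$ for all $q\in X$ and $\nu\in\mathcal M$. Put
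$$S(\nu)=\int_X L_q(\nu)^{-\gamma}\,dq\in[0,\infty].$$
If $S(\nu)<\infty$ for every $\nu\in\mathcal M$ whose coalescent comes down from infinity, then $S(\nu)<\infty$ for some $\nu\in\mathcal M$ whose coalescent stays infinite.

**Credit for methods.** Comparing a hitting quantity with a minimal energy for a non-symmetric kernel is an idea from potential theory; see [FS] and [BPP] for hitting probabilities. Formula (2) is the series–parallel law for capacities on trees; see [Ly]. Our examples use many equal boxes and little dust, in the spirit of [S, Example 34].

## 3. Preliminaries

**Lemma 5.**

(i) $m_s(n)$ is nondecreasing, $m_s(n)/n$ is nonincreasing, and $\Phi(n)/n$ is nondecreasing.

(ii) For $n\ge2$, both $D_s(n)/(n(n-1))$ and $\Phi(n)/(n(n-1))$ are nonincreasing. In particular, $2\Phi(n)\le\Phi(2n)\le6\Phi(n)$.

(iii) $\operatorname{Var}K_n(s)\le\min\{m_s(n),\,2D_s(n)\}$.

(iv) If $a\ge1$ is an integer, $n\ge2a$ and $m_s(n)\ge2a$, then $\mathbb P(K_n(s)<a)\le8D_s(2a)/a^2$.

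*Proof.* We have $m_s(0)=0$. The increments
$$m_s(n+1)-m_s(n)=1-|s|+\sum_{i\ge1}s_i(1-s_i)^n$$
are nonnegative and nonincreasing, which gives (i). Part (ii) follows from (i) and the formula
$$D_s(n)=ns_0+n(n-1)\sum_{i\ge1}\int_0^{s_i}(s_i-t)(1-t)^{n-2}\,dt .$$

For (iii) we use the Efron–Stein inequality [BLM, Theorem 3.1]. It states that if $Z$ is a bounded function of $n$ independent variables, and $Z_l$ is a bounded function of all but the $l$-th, then $\operatorname{Var}Z\le\sum_l\mathbb E(Z-Z_l)^2$.

Call a ball *alone* if it is dust or the only occupant of a box $i\ge1$. Let $Y$ be the number of such balls, and let $K^{(l)}$ be the count with ball $l$ removed. Then $K_n-K^{(l)}$ is the indicator that ball $l$ is alone. The choice $Z_l=K^{(l)}$ gives $\operatorname{Var}K_n\le\mathbb EY$, and the choice $Z_l=K^{(l)}+1$ gives $\operatorname{Var}K_n\le\mathbb E(n-Y)$. Since $Y\le K_n\le Y+(n-Y)/2$, part (iii) follows.

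For (iv), suppose first that $D_s(2a)\ge a/2$. Chebyshev's inequality gives
$$\mathbb P(K_n<a)\le\frac4{m_s(n)}\le\frac2a\le\frac{4D_s(2a)}{a^2}.$$
Otherwise $m_s(2a)>3a/2$, and $\mathbb P(K_n<a)\le\mathbb P(K_{2a}<a)\le2D_s(2a)/(a/2)^2$. ∎

Markov's inequality and Lemma 5(i) give $R(j,j+1)\le R(j,j)\le R(j+1,j+1)$. Since $m_s$ is nondecreasing, it follows that
$$R(i',j')\le R(i,j)\quad\text{whenever } i'\le i\le j\le j'. \tag{3}$$
Thus $R$ is finite, and it is positive on the diagonal. We also have
$$\operatorname{Cap}[a,b]\le\frac1{R(a,b)},\qquad \operatorname{Cap}\Big(\bigcup_kA_k\Big)\le\sum_k\operatorname{Cap}(A_k). \tag{4}$$
The first inequality follows from (3). For the second, we may take the $A_k$ disjoint and of finite capacity. A probability measure $p$ on their union satisfies $p(A_k)^2\le\operatorname{Cap}(A_k)\mathcal E(p|_{A_k})$. By Cauchy–Schwarz, $1\le\mathcal E(p)\sum_k\operatorname{Cap}(A_k)$.

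We will use twice the following fact. At a minimizer of a quadratic form on a finite simplex, the partial derivatives are equal on the support. By Euler's identity, their common value is twice the minimum.

**Lemma 6.** Let $p$ minimize $\mathcal E$ among probability measures on a finite set $A$, and let $e=\mathcal E(p)=1/\operatorname{Cap}(A)$. For every $l\in\mathbb N$,
$$\sum_{j\ge l}R(l,j)p_j\le e.$$
In particular, $p_lR(l,l)\le e$.

*Proof.* If $p_l>0$, then $\sum_jR(l,j)p_j=e$. For any other $l$, the sum either vanishes or, by (3), is at most the corresponding sum for the first support point above $l$. ∎

## 4. Proof of Theorem 1

For $1\le k\le n$, the rate at which the block count jumps from $n$ to a state below $k$ is
$$Q(k,n)=\mathbf 1_{\{k=n\}}\Big(c_0n+c_1\binom n2\Big)+\int\mathbb P(K_n(s)<k)\,\nu(ds).$$
It is nondecreasing in $k$ and nonincreasing in $n$, and $\sum_{k=1}^nQ(k,n)=\Phi(n)$. In particular, no state $n\ge2$ is absorbing.

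Fix $1\le I\le J<\infty$, and write $B_j=(2^{j-1},2^j]$ and $B=\bigcup_{j=I}^JB_j$. Let $u(n)$ be the expected time spent at $n$ by the chain started from $2^J$. The quantity to be estimated is
$$T:=\mathbb E\sigma^{2^J}_{2^{I-1}}=\sum_{n\in B}u(n).$$
The product $u(n)Q(k,n)$ is the probability of visiting $n$ and jumping from there to a state below $k$. Therefore
$$\sum_{n\ge k}u(n)Q(k,n)=1\qquad(2\le k\le2^J). \tag{5}$$

### The upper bound in (a)

Put $w_j=\sum_{n\in B_j}u(n)$ for $j\in[I,J]$, and $w_j=0$ otherwise. For $n\in B_j$, the inequality $Q(1,n)\le Q(2,n)$ and Lemma 5(ii) give
$$\sum_{k=2}^nQ(k,n)\ge\frac{\Phi(n)}2\ge\frac{\Phi(2^{j+1})}{32}.$$
Sum (5) over $2\le k\le2^j$ and keep only the terms with $n\in B_j$. This gives $w_jR(j,j)\le32$. By (3), also $w_{i+1}R(i,i+1)\le32$.

Now let $j\ge i+2$ and $n\in B_j$. If $m_s(2^j)\le2^i$, Markov's inequality gives $\mathbb P(K_n(s)<2^{i+1})\ge1/2$. Thus $Q(2^{i+1},n)\ge R(i,j)/2$. By (5),
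$$\sum_{j\ge i+2}w_jR(i,j)\le2 .$$
Altogether $\mathcal E(w)\le(32+2\cdot32+2\cdot2)\sum_iw_i=100T$. Since $w/T$ is a probability measure on $[I,J]$, we get $\operatorname{Cap}[I,J]\ge T/100$.

### The lower bound in (a)

For a probability measure $\mu$ on $B$, let $F(\mu)=\sum_{k\le n}Q(k,n)\mu(k)\mu(n)$. We first show that
$$T\ge\frac1{2F(\mu)}. \tag{6}$$
We may assume that $\mu$ minimizes $F$. Put $f(n)=\sum_{k\le n}Q(k,n)\mu(k)$. On the support of $\mu$,
$$f(n)+\sum_{l\ge n}Q(n,l)\mu(l)=2F(\mu).$$
For any other $n$, either $f(n)=0$, or $f(n)\le f(n')$ where $n'$ is the last support point below $n$. Hence $f\le2F(\mu)$ everywhere. Integrating (5) against $\mu$ gives $1=\sum_{n\in B}u(n)f(n)\le2F(\mu)T$, which proves (6).

Take $p$ and $e$ from Lemma 6 with $A=[I,J]$, and set $\mu(k)=2^{1-i}p_i$ for $k\in B_i$. By (6), it suffices to show that $F(\mu)\le12e$. Split $F(\mu)$ according to the blocks $B_i\ni k$ and $B_j\ni n$.

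*Terms with $j-i\le2$.* With $n'=\min(n,2^i)$, we have $Q(k,n)\le Q(k,n')$. Therefore
$$\sum_{k\in B_i,\,k\le n}Q(k,n)\mu(k)\le2^{1-i}p_i\,\Phi(n')\le p_iR(i,i)\le e.$$
For each $n$ there are at most three such $i$. These terms contribute at most $3e$.

*Terms with $j-i\ge3$.* If $m_s(2^j)>2^{i+2}$, then $m_s(n)>2^{i+1}$ by Lemma 5(i), so Lemma 5(iv) applies with $a=2^i$. The remaining $s$ have $\nu$-measure $R(i+2,j)$. Thus
$$Q(k,n)\le R(i+2,j)+8\cdot4^{-i}\Phi(2^{i+1})=R(i+2,j)+8\cdot2^{-i}R(i,i).$$
By Lemma 6, these terms contribute at most
$$\sum_ip_i\sum_{j\ge i+3}R(i+2,j)p_j+8\sum_{i\ge1}2^{-i}p_iR(i,i)\le e+8e.$$

So $F(\mu)\le12e$. This proves (a) for finite $J$, and monotone convergence gives the case $J=\infty$.

### Part (b)

If $\operatorname{Cap}(\mathbb N)<\infty$, then $\sigma_1<\infty$ a.s. by (a), so $\Pi$ does not stay infinite.

Conversely, suppose that $\Pi$ does not stay infinite. Then $\mathbb P(N_t\le M)>0$ for some finite $t$ and $M\ge1$. For every $n$,
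$$\mathbb P(\sigma_1^n\le t+1)\ge\mathbb P(N_t\le M)\,\mathbb P(\sigma_1^M\le1)=:\eta>0 .$$
The Markov property gives $\mathbb E\sigma^n_1\le(t+1)/\eta$ for all $n$. By (a), $\operatorname{Cap}(\mathbb N)<\infty$.

### Part (c)

Coming down from infinity means that $\sigma_M\downarrow0$ a.s. as $M\to\infty$. By (a), this holds if $\operatorname{Cap}[I,\infty)\to0$. Conversely, if $\Pi$ comes down, then $\mathbb E\sigma_1<\infty$ by (a) and (b). Dominated convergence gives $\mathbb E\sigma_M\to0$, and (a) gives $\operatorname{Cap}[I,\infty)\to0$.

It remains to show that, when $\nu(\mathcal S_f)=0$, finiteness of $\operatorname{Cap}(\mathbb N)$ forces $\operatorname{Cap}[I,\infty)\to0$. Outside $\mathcal S_f$ we have $m_s(n)\to\infty$. Since $R(i,i+1)<\infty$, it follows that $R(i,j)\to0$ as $j\to\infty$, for each $i$.

Suppose that $\operatorname{Cap}[I,\infty)>1/C$ for all $I$. Given $L$, choose finitely supported probability measures $p^1,\dots,p^L$ of energy at most $C$, one after another. Take each so far to the right that $\sum_{i,j}R(i,j)p^k_ip^l_j\le1/L$ whenever $k<l$. Their average has energy at most $(C+1)/L$. Hence $\operatorname{Cap}(\mathbb N)=\infty$.

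### Part (d)

The holding time at state $1$ is exponential with rate $\Phi(1)$, and is infinite if $\Phi(1)=0$. We have
$$\sigma_0\ge\max(\sigma_1,\sigma_0^1),\qquad\mathbb E\sigma_0^n\le\mathbb E\sigma_1^n+1/\Phi(1).$$
Since $T_{\rm ext}$ has the law of $\sigma_0$, all assertions follow from (a) and (b). ∎

## 5. Proof of Theorem 2

By (3), the values $\rho$ of successive merges are nonincreasing. Let $U(i,i)=R(i,i)$. For $i\ne j$, let $U(i,j)$ be the value of the merge that first puts $i$ and $j$ in one cell. Then $U\le R$. Write $\mathcal E_U$ for the energy with kernel $U$.

We claim that the label of each cell is the minimum of $\mathcal E_U$ over probability measures on that cell. This is clear for singletons. Consider a merge of value $\rho$. We have $U\ge\rho$ on the union, so by induction $\omega',\omega''\ge\rho$. If the two parts receive masses $t$ and $1-t$, the least possible energy is
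$$t^2\omega'+(1-t)^2\omega''+2t(1-t)\rho=\rho+t^2(\omega'-\rho)+(1-t)^2(\omega''-\rho).$$
Its minimum over $t\in[0,1]$ is (2), which proves the claim.

It remains to prove $\mathcal E\le5\mathcal E_U$. Fix $\lambda\ge0$. Let $C_1,C_2,\dots$ be the cells, from left to right, after all merges of value greater than $\lambda$. Put $C'_a=\{i\in C_a:R(i,i)>\lambda\}$. Then $U(i,j)>\lambda$ exactly when $i$ and $j$ lie in the same $C'_a$.

Suppose that $i\le j$ and $R(i,j)>\lambda$. The interval $[i,j]$ cannot contain two whole adjacent cells, since by (3) another merge of value greater than $\lambda$ would then be possible. So $i\in C'_a$ and $j\in C'_b$ with $|a-b|\le2$. Consequently
$$\sum_{R(i,j)>\lambda}p_ip_j\le\sum_{|a-b|\le2}p(C'_a)p(C'_b)\le5\sum_ap(C'_a)^2=5\sum_{U(i,j)>\lambda}p_ip_j .$$
Integrating over $\lambda$ completes the proof. ∎

## 6. A family of examples

For integers $1\le a<b$, consider the point $s$ with $s_0=0$, dust mass $2^{a-1-b}$, and the remaining mass split equally among $2^{a-1}$ boxes. Write $\langle a,b\rangle$ for the unit point mass at $s$. Here $D_s(2)=\sum s_i^2\le2^{1-a}$, so the definition of $m_s$ and Lemma 5(ii) give
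$$m_s(2^b)\le2^a,\qquad m_s(n)\ge n2^{a-1-b},\qquad D_s(n)\le n^22^{-a}. \tag{7}$$
It follows that
$$m_s(n)\ge\tfrac12\min(n,2^{a-1})\qquad\text{and}\qquad m_s(n)\ge\tfrac14n^{a/b}. \tag{8}$$
The first bound comes from the last inequality in (7) and monotonicity. It implies the second when $n\le2^b$. For $n>2^b$, use the middle inequality in (7).

Take $c_0=c_1=0$ and consider measures
$$\nu=\sum_lr_l\langle a_l,b_l\rangle\qquad\text{with}\qquad C_*:=\sum_lr_l2^{-a_l/2}<\infty. \tag{9}$$
These belong to $\mathcal M$. For example, $\sum_l\langle l,2l\rangle$ is critical, and it satisfies (P) by (8).

By (7), $R(a_l,b_l)\ge r_l$. So (4) gives
$$\operatorname{Cap}[a_l,b_l]\le1/r_l. \tag{10}$$
The next lemma gives lower bounds on capacity.

**Lemma 7.** Let $\nu$ be as in (9), and let $x<y$ be positive integers with $4\mid y$. Let $\Lambda$ be the total mass of the terms with $b_l\le x$. Let $\Lambda'$ be the total mass of those with $b_l>x$ and $a_l<y$. Then the uniform probability measure $p$ on $(y/4,y/2]$ satisfies
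$$\mathcal E(p)\le24\Lambda x/y+2\Lambda'+4C_*.$$

*Proof.* The kernel $R$ is additive in $\nu$, and the kernel of a finite measure is at most twice its mass.

The first group of terms has kernel at most $2\Lambda$. By (7), this kernel vanishes when $|i-j|>x$. The group therefore contributes at most $2\Lambda(2x+1)\cdot4/y\le24\Lambda x/y$.

The second group contributes at most $2\Lambda'$.

All remaining terms have $a_l\ge y$. By (3) and (7), their kernel at $i,j\le y/2$ is at most $\sum_{l:\,a_l\ge y}4r_l2^{j-a_l}\le4C_*$. ∎

**Remark (immigration can decide extinction).** Foucart's function $\zeta$ does not involve $s_0$. Without (R), no criterion can ignore $s_0$.

To see this, let $x_k=2^{k^2}$, and take $c_0=1$, $c_1=0$ and $\nu=\sum_kk^2\langle x_k,2x_k\rangle$. The term $c_0$ adds at most $2$ to the energy of any probability measure. Lemma 7 with $x=2x_k$ and $y=x_{k+1}$ shows that $\operatorname{Cap}[I,\infty)\not\to0$. By Theorem 1(c) and (d), extinction does not occur.

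Now, in the $k$-th atom, move mass from the dust to $s_0$ until the dust equals $2^{x_k-1-x_{k+1}}$. This preserves (1) and all the $s_i$ with $i\ge1$. The new kernel has $R(x_k,x_{k+1})\ge k^2$. By (4), extinction now occurs a.s.

## 7. Proof of Theorem 3

Put $g(j)=2^{-j}\delta(2^j)$. This function is nondecreasing by Lemma 5(i). By Cauchy condensation, $\sum1/\delta(n)<\infty$ if and only if $\sum1/g(j)<\infty$. We claim that, for universal constants $c,C>0$,
$$c\,g(j)\le\sum_{i=1}^jR(i,j)\le C\,g(j). \tag{11}$$

Let $n=2^j$ and $m=m_s(n)$. Put
$$\ell=\log_2\frac n{m\vee1},\qquad d=1-\frac mn,\qquad z=\#\{1\le i<j:m\le2^i\}.$$
Then $z=\min(\lfloor\ell\rfloor,j-1)$, so $(\ell-1)_+\le z\le\ell$. Also $\frac12\min(\ell,1)\le d\le\ell$. Indeed, if $m\ge1$ then $d=1-2^{-\ell}$, and otherwise $\ell=j$ and $d\in[\frac12,1]$. Hence $\ell/2\le z+d\le2\ell$.

Now $\sum_{i<j}R(i,j)=\int z\,d\nu$. By Lemma 5(ii), $R(j,j)$ lies between $2$ and $6$ times
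$$\Phi(n)/n=c_0+c_1(n-1)/2+\int d\;\nu(ds).$$
This proves (11).

### Part (a)

Suppose that $\sum1/g(j)<\infty$. Take $p$ and $e$ from Lemma 6 with $A=[1,J]$. By (11) and the monotonicity of $g$,
$$c\le\sum_jp_j\sum_{i\le j}\frac{R(i,j)}{g(i)}\le e\sum_i\frac1{g(i)}.$$
So $\operatorname{Cap}(\mathbb N)<\infty$, and $\Pi$ comes down from infinity. This direction does not use (P), and without immigration it is the result of [HM].

Suppose now that $\sum1/g(j)=\infty$. Fix an integer $b\ge\max(2,1/\varepsilon)$. By (P), there are $C'$ and $I_0$ such that $R(i,j)\le C'$ whenever $j\ge I_0$ and $i\le j/b$. By monotonicity, $\sum_i1/g(bi)=\infty$.

Given $I\ge I_0$, choose $J$ with $W:=\sum_{i=I}^J1/g(bi)\ge1$, and put $p_i=1/(Wg(bi))$ on $[I,J]$. Then $p_i\le1/g(j)$ whenever $i>j/b$. For $j\in[I,J]$, (11) gives
$$\sum_{i\le j}R(i,j)p_i\le C'+C.$$
Thus $\mathcal E(p)\le2(C'+C)$, whatever $I$ is. By Theorem 1(c), $\Pi$ does not come down from infinity.

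### Part (b)

Let $a_1\ge1$ and $A_k\ge4$ be integers, and put $a_{k+1}=A_ka_k$. Let $r_k>0$ be nondecreasing, with
$$r_k=O(2^k),\qquad\sum_k\frac1{r_k}<\infty,\qquad\sum_k\frac{\log(A_k/2)}{r_k}=\infty. \tag{12}$$
The measure $\nu=\sum_kr_k\langle a_k,a_{k+1}\rangle$ satisfies (9). By (4) and (10),
$$\operatorname{Cap}[a_k,\infty)\le\sum_{l\ge k}1/r_l\to0.$$
So its coalescent comes down from infinity.

Let $a_k\le j\le a_{k+1}/2$. We bound the contribution of the $l$-th atom to $g(j)$, using (7).

* For $l<k$, it is at most $r_l(a_{l+1}-a_l+1)$. These terms sum to at most $2r_kj$.
* For $l=k$, it is at most $r_kj$.
* For $l>k$, we have $D_s(2^j)/2^j\le2^{-a_l/2}\le\frac12$. The contribution is at most $2r_l2^{-a_l/2}$.

Thus $g(j)\le3r_kj+2C_*\le C''r_kj$ for a constant $C''$. Therefore
$$\sum_j\frac1{g(j)}\ge\frac1{C''}\sum_k\frac{\log(A_k/2)}{r_k}=\infty.$$
In particular,
$$\nu=\sum_{k\ge1}k^2\,\big\langle 2^{k^2},2^{(k+1)^2}\big\rangle$$
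is a counterexample to the conjecture.

Now let $\varepsilon_n\to0$ be given. Choose $a_1\ge17$ such that $\varepsilon_n\le1/8$ for all $n>2^{a_1-1}$. Recursively, let $A_k$ be the largest integer such that
$$4A_k\le a_k-1\qquad\text{and}\qquad\varepsilon_n\le\frac1{2A_k}\ \text{ for all }n>2^{a_k-1}.$$
Then $A_k\ge4$ and $A_k\to\infty$.

Let $s$ be the $k$-th atom. For $n>2^{a_k-1}$, (8) gives
$$m_s(n)\ge\tfrac14n^{1/A_k}>n^{1/(2A_k)}\ge n^{\varepsilon_n}.$$
For $n\le2^{a_k-1}$, (8) gives $m_s(n)\ge n/2$. This exceeds $n^{\varepsilon_n}$ once $n$ passes a threshold that does not depend on $k$.

It remains to choose $r_k$ satisfying (12). For $h\ge1$, pick $k_h\ge1$ such that $\log(A_k/2)\ge2^h$ for all $k\ge k_h$. Set
$$\frac1{r_k}=2^{-k}+\sum_{h\ge1}\frac{\mathbf 1_{\{k\le2k_h\}}}{2^hk_h}.$$
Then $r_k$ is nondecreasing, $r_k\le2^k$, and $\sum1/r_k=3$. Each $h$ contributes at least $1$ to the last series in (12), so that series diverges. ∎

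## 8. Proof of Theorem 4

Let $x_h=2^{h^2}$, and for $k\ge1$ let $H_k=[2^k,2^{k+1}-1]$. Define
$$\alpha_k=\langle x_{2^k},x_{2^{k+1}}\rangle,\qquad\beta_h=h^2\langle x_h,x_{h+1}\rangle,\qquad\theta_k=\sum_{h\in H_k}\beta_h.$$
Informally, $\alpha_k$ crosses the $k$-th window of scales $[x_{2^k},x_{2^{k+1}}]$ in one jump, while $\theta_k$ crosses it in $2^k$ stages. The measure $\nu^*=\sum_k(k^2\alpha_k+\theta_k)$ satisfies (9) and dominates every measure used below.

**Step 1: measures that come down.** For $W\subset\mathbb N$, let
$$\nu_W=\sum_{k\in W}k^2\alpha_k+\sum_{k\notin W}\theta_k.$$
By (4) and (10), the $k$-th window has capacity at most $k^{-2}+\sum_{h\in H_k}h^{-2}$. This is summable in $k$, so $\nu_W$ comes down from infinity. By hypothesis, $S(\nu_W)<\infty$ for all $W$.

Since $L_q(\nu^*)<\infty$, the map $W\mapsto L_q(\nu_W)$ is continuous on $\{0,1\}^{\mathbb N}$. By Fatou's lemma, $W\mapsto S(\nu_W)$ is lower semicontinuous. By Baire's theorem, it is bounded on some cylinder. So there are $k_0\ge1$, $W_0\subset[1,k_0]$ and $C<\infty$ such that
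$$S(\nu_{W_0\cup V})\le C\qquad\text{for all }V\subset(k_0,\infty). \tag{13}$$

**Step 2: measures that stay infinite.** For any choice of $h_k\in H_k$, $k>k_0$, let
$$\nu'=\sum_{k\le k_0}(k^2\alpha_k+\theta_k)+\sum_{k>k_0}(\alpha_k+\theta_k-\beta_{h_k}).$$
Fix $k>k_0$ and write $h=h_k$. Apply Lemma 7 with $x=x_h$ and $y=x_{h+1}$. Here $\Lambda\le2h^3$ and $x/y=2^{-2h-1}$. Also $\Lambda'=1$, since $\alpha_k$ is the only term in the second group.

We obtain probability measures of bounded energy whose supports tend to infinity with $k$. Since $\nu'(\mathcal S_f)=0$, Theorem 1(b) and (c) show that $\nu'$ stays infinite.

**Step 3: a random choice passes the test.** Choose the $h_k$ independently, each uniformly in $H_k$. For $q\in X$, let $\eta_k(q)$ be the first $h\in H_k$ maximizing $L_q(\beta_h)$. Put
$$V_q=\{k>k_0:h_k=\eta_k(q)\}.$$
The law of $V_q$ does not depend on $q$. It is the law of a random set $V$ that contains each $k>k_0$ independently with probability $2^{-k}$. The variable $v(V)=\max(V\cup\{2\})$ is a.s. finite and has moments of all orders.

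We compare $\nu'$ with $\nu_{W_0\cup V_q}$ window by window.

* For $k\le k_0$, the term of $\nu'$ is the larger measure.
* For $k\in V_q$, we have $\alpha_k\ge v(V_q)^{-2}k^2\alpha_k$.
* For any other $k$, a largest summand of $L_q(\theta_k)$ is retained, so $L_q(\theta_k-\beta_{h_k})\ge\frac12L_q(\theta_k)$.

Hence $L_q(\nu')\ge v(V_q)^{-2}L_q(\nu_{W_0\cup V_q})$. By Tonelli's theorem and (13),
$$\mathbb E\,S(\nu')\le\int_X\mathbb E\big[v(V)^{2\gamma}L_q(\nu_{W_0\cup V})^{-\gamma}\big]\,dq=\mathbb E\big[v(V)^{2\gamma}S(\nu_{W_0\cup V})\big]\le C\,\mathbb E\big[v(V)^{2\gamma}\big]<\infty.$$
So $S(\nu')<\infty$ for some choice of the $h_k$. By Step 2, this $\nu'$ stays infinite. ∎
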